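\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\hD}{\mathbb{D}}\newcommand{\hE}{\mathbb{E}}\newcommand{\hH}{\mathbb{H}}
\newcommand{\hK}{\mathbb{K}}\newcommand{\hL}{\mathbb{L}}\newcommand{\hP}{\mathbb{P}}
\newcommand{\hR}{\mathbb{R}}\newcommand{\hS}{\mathbb{S}}\newcommand{\hU}{\mathbb{U}}
\newcommand{\hV}{\mathbb{V}}\newcommand{\hX}{\mathbb{X}}\newcommand{\hF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
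\newcommand{\sK}{\mathscr{K}}\newcommand{\scL}{\mathscr{L}}
\newcommand{\1}{\mathbf{1}}\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\bf Set-Valued Backward Stochastic Differential Equations\\ with Continuous Drivers Depending on $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study backward stochastic differential equations (BSDEs) for compact convex subsets of $\hR^d$ whose driver depends on both the solution $Y$ and the martingale integrand $Z$. We take $Z$ to be the integrand of the support function, so that $Z_t$ is a function on the unit sphere. When $Z_t$ is measured in $L^2$, every continuous driver of linear growth admits a solution adapted to the Brownian filtration, and the solution is unique if the driver is Lipschitz. When $Z_t$ is measured in the uniform norm, which corresponds to the Hausdorff distance, existence holds for all such drivers if and only if $d\le4$, and Lipschitz continuity guarantees uniqueness if and only if $d=1$. We also determine the corresponding ranges for the $L^p$-norms, apart from one endpoint for existence in each dimension $d\ge6$. The existence proof applies to ordinary multidimensional non-Markovian BSDEs with continuous drivers as well, where the result appears to be new.
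\end{abstract}

\noindent{\bf Keywords.} Set-valued BSDE, continuous driver, support function, martingale representation, metric entropy, Baire category.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10; 60G44; 28B20; 52A20.

\section{Introduction}

BSDEs are the standard tool for constructing dynamic risk measures of a scalar position (cf.\ \cite{gianin}). For a vector of positions the risk is naturally a set of capital allocations (cf.\ \cite{FR}), which calls for an equation for sets. In the scalar theory, the driver of a cash-additive risk measure depends on the martingale integrand $Z$ and not on $Y$. One therefore wants to solve
\begin{equation}\label{intro}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dB_r,\qquad t\in[0,T],
\end{equation}
with $\xi$, $f$ and $Y$ taking compact convex values in $\hR^d$.

Ararat, Ma and Wu \cite{AMW} posed this problem. They proved well-posedness when $f$ is free of $Z$ and Lipschitz in $Y$ for the Hausdorff distance, writing the equation as $Y_t+M_T=\xi+\int_t^Tf(r,Y_r)dr+M_t$ with a set-valued martingale $M$. Their stochastic integral was studied further in \cite{AM}, and the equation with a given drift was solved in UMD spaces in \cite{EHR}. Zhang, Gou and Huang \cite{ZGH} considered drivers depending on $Z$, under assumptions that include the existence of Hukuhara differences between values of the driver. Their martingale term is a generalized Aumann--It\^o integral. By \cite{ZY}, such an integral, which starts from $\{0\}$, is a martingale only if it is single-valued. \.I\c{s}eri and Zhang \cite[\S8.3]{IZ} describe the general equation, with a true $Z_t\,dB_t$ term, as a remote goal.

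The first task is to say what $Z_t$ is. In \cite{AMW} a martingale is represented by a non-decomposable set of processes, which is not determined by its values at individual times. We use instead the integrand of the support function of $M$. It is unique, its integral is additive in time, and $Z_t$ is an $\hR^m$-valued function on the unit sphere, where $m$ is the dimension of $B$. Its value at $u$ is the volatility of $M$ in the normal direction $u$. With this choice \eqref{intro} has the same Minkowski form as in \cite{AMW}. We keep the Hausdorff distance for $Y$ and $f$, and measure $Z_t$ in the $L^p$-norm on the sphere, $2\le p\le\infty$. The case $p=\infty$ is the analogue of the Hausdorff distance. The results depend on the number
\begin{equation}\label{beta}
\beta:=(d-1)\Big(\frac12-\frac1p\Big).
\end{equation}

\begin{itemize}
\item[(a)] If $\beta<2$, then \eqref{intro} has a solution for every square-integrably bounded $\xi$ and every driver that is \emph{continuous} in $(Y,Z)$ with linear growth (Theorem \ref{exist}). This covers $p=2$ in all dimensions, and all $p$ when $d\le4$.
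\item[(b)] If $\beta=0$, that is, $p=2$ or $d=1$, then the solution is unique for Lipschitz drivers (Theorem \ref{unique}). If $\beta>0$, uniqueness fails for some bounded Lipschitz driver (Theorem \ref{nonunique}).
\item[(c)] If $\beta>2$, or if $d=5$ and $p=\infty$, then for some bounded $\xi$ and some Lipschitz driver there is no solution (Theorem \ref{nonexist}).
\end{itemize}
The well-posedness theorem of \cite{AMW} is the case of (a) and (b) in which $f$ is Lipschitz and free of $Z$. For $p=\infty$ the answer is complete: existence holds exactly for $d\le4$, and uniqueness exactly for $d=1$. We do not decide existence at $p=2(d-1)/(d-5)$ when $d\ge6$, and we do not address the representation of set-valued risk measures by \eqref{intro}.

To our knowledge, the analogue of (a) is new even for vector-valued equations (Corollary \ref{vector}). For Lipschitz drivers it is due to Pardoux and Peng \cite{PP}. For continuous drivers it is known in the scalar case \cite{LSM}, for Markovian systems under a domination condition \cite{HLP} (see \cite{HSW} for infinite horizon), and under additional conditions on the modulus of continuity \cite{Ham,LS}. Weak solutions, on an enlarged probability space, are constructed for a class of continuous drivers in \cite{BR}. The obstacle is that approximate solutions converge only weakly. We construct a closed set of drift processes in which approximate solutions of any accuracy are weakly dense, and then take a point at which weak convergence implies strong convergence. The last step is familiar from the Baire category method for differential inclusions (cf.\ \cite{DLS}). The set is obtained as part of a minimal family that is stable under backward extension. Its construction uses random subsequences as in \cite{KS}, and is related in spirit to the backward induction on sets of continuation values in \cite{MP}.

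Here is the plan of the paper. In \S2 we recall support functions and define the integrand of a set-valued martingale. In \S3 we estimate this integrand. In \S4 we prove the existence theorem for BSDEs in a locally compact cone, and in \S5 we apply it to set-valued BSDEs. The counterexamples are in \S6.

\section{Preliminaries on Set-Valued Analysis}

Throughout, $B$ is an $m$-dimensional Brownian motion on $(\Omega,\cF,\hP)$, $\hF=\{\cF_t\}_{t\in[0,T]}$ is its augmented filtration, and $\hE_t=\hE[\,\cdot\,|\cF_t]$. For a separable Banach space $\hX$, we write $\hL^2_\hF(\hX)$ for the progressively measurable $\hX$-valued processes that are square-integrable for $dt\times d\hP$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Spaces of Sets}

Let $\sK$ be the space of nonempty compact convex subsets of $\hR^d$, with the Hausdorff distance $h$, and put $\|A\|=h(A,\{0\})$. Let $\hU$ be the closed unit ball, $\hS$ the unit sphere, $\mu$ the uniform probability measure on $\hS$, and $|\cdot|_p$ the norm of $L^p(\mu)$. We set
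\[
\hX_p=L^p(\hS;\hR^m)\quad(2\le p<\infty),\qquad \hX_\infty=C(\hS;\hR^m).
\]
The \emph{support function} of $A\in\sK$ is $\sigma_A(u)=\max_{a\in A}\ip{u,a}$, $u\in\hS$. It is additive and positively homogeneous in $A$, and $h(A,A')=|\sigma_A-\sigma_{A'}|_\infty$. We write $\scL^2(\sK)$ for the $\cF_T$-measurable $X:\Omega\to\sK$ with $\hE\|X\|^2<\infty$. The next facts are classical (cf.\ \cite{Vitale}).

\begin{lem}\label{embed}
The map $A\mapsto\sigma_A$ is a homeomorphism of $(\sK,h)$ onto a closed convex cone in $L^2(\hS)$ whose closed bounded subsets are compact, and $|\sigma_A|_2\le\|A\|\le\sqrt{2d}\,|\sigma_A|_2$. If $X^n,X\in\scL^2(\sK)$ and $\hE|\sigma_{X^n}-\sigma_X|_2^2\to0$, then $\hE h^2(X^n,X)\to0$.
\end{lem}

\begin{proof}
For $a\in A$ we have $|\sigma_A|_2^2\ge\int(\ip{u,a}^+)^2\mu(du)=|a|^2/(2d)$. Thus the two notions of boundedness agree. The map is continuous and injective, and closed bounded subsets of $\sK$ are compact by Blaschke's selection theorem. This gives the first assertion. In the second, $h(X^n,X)\to0$ in probability and $\|X^n\|^2$ is uniformly integrable.
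\end{proof}

\begin{thm}[Bronshtein \cite{Bron}]\label{bron}
For $d\ge2$ and $0<\e\le1$, the set $\{A\in\sK:\|A\|\le1\}$ has an $\e$-net for $h$ with at most $\exp(C_d\,\e^{-(d-1)/2})$ elements.
\end{thm}

\subsection{Set-Valued Martingales and their Integrands}

We use the set-valued conditional expectation and time integral of \cite[\S3]{AMW}. For $X\in\scL^2(\sK)$ and a progressively measurable $\sK$-valued $\Phi$ with $\hE\int_0^T\|\Phi_r\|^2dr<\infty$, they satisfy
\begin{equation}\label{commute}
\sigma_{\hE[X|\cF_t]}=\hE_t[\sigma_X],\qquad \sigma_{\int_s^t\Phi_rdr}=\int_s^t\sigma_{\Phi_r}dr .
\end{equation}
Indeed, in a fixed direction $u$ every selection gives a value not exceeding the right side, and a measurable selection that maximizes $\ip{u,\cdot}$ gives equality.

Let $H$ be a separable Hilbert space and $\eta\in L^2(\cF_T;H)$. The classical representation theorem, applied in an orthonormal basis, gives a unique $Z[\eta]\in\hL^2_\hF(H^m)$ with
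\begin{equation}\label{mrt}
\hE_t\eta=\hE\eta+\int_0^tZ_r[\eta]\,dB_r,\qquad \hE\int_0^T|Z_r[\eta]|^2dr\le\hE|\eta|^2 .
\end{equation}
The map $\eta\mapsto Z[\eta]$ is linear. It is also local: $Z[\1_F\eta]=\1_FZ[\eta]$ on $[t,T]$ if $F\in\cF_t$.

\begin{defn}
Let $M_t=\hE[M_T|\cF_t]$ be a set-valued martingale with $M_T\in\scL^2(\sK)$. Its \emph{integrand} is $Z^M:=Z[\sigma_{M_T}]\in\hL^2_\hF(\hX_2)$, where $H=L^2(\hS)$.
\end{defn}

By \eqref{commute} and \eqref{mrt}, $\sigma_{M_t}-\sigma_{M_s}=\int_s^tZ^M_rdB_r$ for all $s\le t$.

\begin{rem}\label{normal}
(i) Let $\zeta$ be a selection of $M_T$ maximizing $\ip{u,\cdot}$, and write $\hE_t\zeta=x+\int_0^tz_rdB_r$. Then $(x,z)$ belongs to the representing set $\cR^M$ of \cite[\S5.2]{AMW}, and $\ip{u,\hE_t\zeta}=\sigma_{M_t}(u)$. Hence $Z^M_t(u)=z_t^\top u$, for $\mu$-a.e.\ $u$. So $Z^M$ records the normal volatilities of the martingale selectors that stay on the boundary. If $M$ is single-valued, it carries the same information as the usual integrand.

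(ii) If $m=1$, $z=\sigma_A$ and $z'=\sigma_{A'}$, then $|z-z'|_\infty=h(A,A')$. One cannot require $Z^M_t$ to be a support function, however. If $M_t=R_t\hU$ with $dR_t=\zeta_tdB_t$, then $Z^M_t$ is the constant function $\zeta_t$, which may be negative.
\end{rem}

\section{Estimates for the Integrand}

The space $C(\hS)$ has no It\^o isometry, so \eqref{mrt} gives no control of $Z^M$ in $\hX_p$ for $p>2$. We obtain such control from convexity. Write $\|Z\|_{(p)}=(\hE\int_0^T|Z_t|_p^2dt)^{1/2}$. The first lemma is a dual form of Nemirovski's inequality (cf.\ \cite{DGVW}).

\begin{lem}\label{finite}
Let $\eta=Rv$, where $R\ge0$ is a random variable and $v$ is a random element of $C(\hS)$ with at most $N$ values. If $\hE|\eta|_\infty^2<\infty$, then for $2\le p\le\infty$,
\[
\|Z[\eta]\|_{(p)}\le\big(e(1+2\log N)\big)^{\frac12-\frac1p}\big(\hE|\eta|_\infty^2\big)^{1/2}.
\]
\end{lem}

\begin{proof}
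The case $p=2$ follows from \eqref{mrt}, and H\"older's inequality gives $\|Z\|_{(p)}\le\|Z\|_{(2)}^{2/p}\|Z\|_{(\infty)}^{1-2/p}$. So let $p=\infty$. Write $\eta=\sum_{i\le N}w_ig_i$ with deterministic $|g_i|_\infty\le1$ and real random variables $w_i$ such that $\sum_i|w_i|=|\eta|_\infty$. Put $\zeta^i=Z[w_i]$ and $\alpha=\sum_i|\zeta^i|$. Then $Z[\eta]=\sum_i\zeta^ig_i$, so $|Z[\eta]|_\infty\le\alpha$. Let $a^i=\alpha\zeta^i/|\zeta^i|$, with $0/0=0$, and $V^i_t=\int_0^ta^i_rdB_r$. Then
\begin{equation}\label{dual}
\hE\int_0^T\alpha_t^2dt=\hE\sum_iw_iV^i_T\le\big(\hE|\eta|_\infty^2\big)^{1/2}\big(\hE\max_i|V_T^i|^2\big)^{1/2}.
\end{equation}
Let $q=2+2\log N$ and $\Sigma(x)=\e+\sum_i|x_i|^q$. The Hessian of $\Sigma^{2/q}$ is at most the diagonal matrix with entries $2(q-1)\Sigma^{2/q-1}|x_i|^{q-2}$. Moreover $\sum_i|x_i|^{q-2}\le N^{2/q}\Sigma^{1-2/q}$ and $N^{2/q}\le e$. Applying It\^o's formula to $\Sigma(V_t)^{2/q}$ and letting $\e\downarrow0$, we get
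\[
\hE\max_i|V^i_T|^2\le e(q-1)\,\hE\int_0^T\alpha_t^2dt .
\]
Substituting this in \eqref{dual} proves the lemma.
\end{proof}

\begin{thm}\label{estimate}
Suppose $\beta<2$, and let $\gamma=1-\beta/2$. Then $Z[\sigma_X]\in\hL^2_\hF(\hX_p)$ for every $X\in\scL^2(\sK)$, and for $X,X'\in\scL^2(\sK)$,
\[
\|Z[\sigma_X]-Z[\sigma_{X'}]\|_{(p)}\le C\big(\hE h^2(X,X')\big)^{\gamma/2}\big(\hE(\|X\|+\|X'\|)^2\big)^{(1-\gamma)/2},
\]
where $C$ depends only on $d$ and $p$.
\end{thm}

\begin{proof}
If $d=1$, the sphere has two points and \eqref{mrt} suffices. Let $d\ge2$. Put $R=\|X\|+\|X'\|$ and $g=(\sigma_X-\sigma_{X'})/R$, with $g=0$ if $R=0$. Then $g$ is a difference of support functions of subsets of $\hU$. By Theorem \ref{bron}, for each $j\ge0$ there is a random element $v_j$ of $C(\hS)$ with at most $\exp(C2^{j(d-1)/2})$ values and $|v_j-g|_\infty\le2^{-j}$. For any $k\ge0$,
\[
\sigma_X-\sigma_{X'}=Rv_k+\sum_{j>k}R(v_j-v_{j-1}).
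\]
Here $|Rv_k|_\infty\le h(X,X')+2^{-k}R$ and $|R(v_j-v_{j-1})|_\infty\le3\cdot2^{-j}R$. Let $a^2=\hE h^2(X,X')$ and $b^2=\hE R^2$, so that $a\le b$. By Lemma \ref{finite}, the series of integrands converges in $\hL^2_\hF(\hX_p)$, and the norm of its sum is at most
\[
C2^{k\beta/2}(a+2^{-k}b)+C\sum_{j>k}2^{j\beta/2}2^{-j}b\le C\big(2^{k(1-\gamma)}a+2^{-k\gamma}b\big).
\]
By \eqref{mrt} the sum is $Z[\sigma_X]-Z[\sigma_{X'}]$. If $a>0$, choose $k$ with $2^{-k-1}<a/b\le2^{-k}$ to obtain the estimate; the case $a=0$ is trivial. The first assertion is the case $X'=\{0\}$.
\end{proof}

\section{BSDEs with Continuous Drivers in a Cone}

In this section $H$ is a separable Hilbert space, $\hK\subset H$ is a closed convex cone whose closed bounded subsets are compact, and $\hX$ is a separable Banach space continuously embedded in $H^m$. For $\theta=(y,z)\in H\times\hX$ we put $|\theta|=|y|_H+|z|_\hX$.

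\begin{assum}\label{abstract}
(i) The map $\eta\mapsto Z[\eta]$ is continuous from $L^2(\cF_T;\hK)$ into $\hL^2_\hF(\hX)$.

(ii) The function $f:[0,T]\times\Omega\times\hK\times\hX\to\hK$ is progressively measurable for fixed $\theta$ and continuous in $\theta$. There are $K\ge1$ and a nonnegative $\ell\in\hL^2_\hF(\hR)$ such that $|f(t,\theta)|\le K(\ell_t+|\theta|)$.
\end{assum}

\begin{thm}\label{peano}
Under Assumption \ref{abstract}, for every $\xi\in L^2(\cF_T;\hK)$ there exist a continuous adapted $\hK$-valued process $Y$ with $\hE\sup_t|Y_t|^2<\infty$ and a process $Z\in\hL^2_\hF(\hX)$ such that
\[
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)dr-\int_t^TZ_rdB_r,\qquad t\in[0,T].
\]
\end{thm}

Taking $H=\hK=\hR^d$ and $\hX=\hR^{d\times m}$, we obtain the following case.

\begin{cor}\label{vector}
An $\hR^d$-valued BSDE with a square-integrable terminal value has a square-integrable $\hF$-adapted solution whenever its driver is progressively measurable, continuous in $(y,z)$, and bounded in norm by $K(\ell_t+|y|+|z|)$ with $\ell\in\hL^2_\hF(\hR)$.
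\end{cor}

The rest of the section proves Theorem \ref{peano}. By continuity at $0$ and homogeneity, there is $\kappa_0$ with $\hE\int_0^T|Z_t[\eta]|_\hX^2dt\le\kappa_0^2\,\hE|\eta|^2$ for all $\eta\in L^2(\cF_T;\hK)$. Set
\[
\kappa=\kappa_0+1,\qquad\lambda=40\kappa K .
\]
It suffices to solve the equation on an interval $[T_0,T]$ with $T-T_0\le\lambda^{-2}$. We can then repeat the construction, with the same constants, with $(T_0,Y_{T_0})$ in place of $(T,\xi)$.

A \emph{dyadic interval of generation $n$} is one of the $2^n$ equal closed subintervals of $[T_0,T]$. Let $\hD$ be the set of all their endpoints. Let $\hH$ be the separable Hilbert space $\hL^2_\hF(H)$, restricted to $[T_0,T]$. For $t\in\hD$, let $\cP_t$ consist of the $\hK$-valued $\phi\in\hH$ that vanish on $[T_0,t)$. To such a drift $\phi$ we associate
\[
Y^\phi_r=\hE_r\Big[\xi+\int_r^T\phi_vdv\Big],\qquad Z^\phi=Z\Big[\xi+\int_{T_0}^T\phi_vdv\Big],\qquad\Theta^\phi=(Y^\phi,Z^\phi).
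\]
The process $Y^\phi$ has a continuous $\hK$-valued version with square-integrable supremum, and $Y^\phi_t=\xi+\int_t^T\phi_rdr-\int_t^TZ^\phi_rdB_r$. We must find $\phi$ with $\phi_r=f(r,\Theta^\phi_r)$, $dr\times d\hP$-a.e.

\subsection{Approximate Solutions}

We measure the error in the equation by a function that is convex in the drift and Lipschitz in $\theta$. Let $Q$ be the intersection of $\{q\in H:|q|\le1/K\}$ with a countable dense rational subspace of $H$. For $\theta\in\hK\times\hX$ and $a\in H$, define
\[
f^*(t,\theta,q)=\sup_{\theta'\in\hK\times\hX}\big\{\ip{q,f(t,\theta')}-|\theta'-\theta|\big\},\qquad
D(t,\theta,a)=\sup_{q\in Q}\big\{\ip{q,a}-f^*(t,\theta,q)\big\}.
\]
Both suprema may be taken over countable sets, so $D$ is progressively measurable. We often omit $t$.

\begin{lem}\label{defect}
The function $D$ is nonnegative and convex in $a$, and
\[
|D(\theta,a)-D(\theta',a')|\le|\theta-\theta'|+|a-a'|,\qquad|a|\le K\big(\ell+|\theta|+D(\theta,a)\big).
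\]
Moreover, $D(\theta,a)=0$ if and only if $a=f(\theta)$.
\end{lem}

\begin{proof}
For $q\in Q$, the function $f^*$ is $1$-Lipschitz in $\theta$ and $\ip{q,f(\theta)}\le f^*(\theta,q)\le\ell+|\theta|$. Also $f^*(\theta,0)=0$. These facts give everything except the ``only if'' part. Suppose $D(\theta,a)=0$. Since $q/n\in Q$ for $q\in Q$,
\[
\ip{q,a}\le\sup_{\theta'}\big\{\ip{q,f(\theta')}-n|\theta'-\theta|\big\},\qquad n\ge1 .
\]
By linear growth, near-maximizers tend to $\theta$ as $n\to\infty$. By continuity, the right side tends to $\ip{q,f(\theta)}$. Hence $\ip{q,a-f(\theta)}\le0$ for all $q\in Q$, so $a=f(\theta)$.
\end{proof}

For $J=[s,t]\subset[T_0,T]$, we use the conditional norm $\|U\|_J=(\hE_s\int_J|U_r|^2dr)^{1/2}$, and we put
\[
\Theta^{\phi,J}_r=\big(\hE_r[Y^\phi_t],\,Z_r[Y^\phi_t]\big),\qquad r\in J .
\]
This is what $\Theta^\phi$ would be on $J$ if the drift were switched off there. It depends on $\phi$ only through $Y^\phi_t$. On $J$ we have $\Theta^\phi_r-\Theta^{\phi,J}_r=(\hE_r\int_r^t\phi,\ Z_r[\int_J\phi])$. We bound the first component by Jensen's inequality, using $|J|\le1$. We bound the second by applying the definition of $\kappa_0$ to $\1_F\int_J\phi$, $F\in\cF_s$. The result is
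\begin{equation}\label{freeze}
\|\Theta^\phi-\Theta^{\phi,J}\|_J\le\kappa|J|^{1/2}\|\phi\|_J .
\end{equation}

\begin{defn}
A drift $\phi$ is \emph{good} on a dyadic interval $I$ if
\[
\|D(\Theta^{\phi,I},\phi)\|_I\le\lambda|I|^{1/2}\,\big\|\ell+|\Theta^{\phi,I}|\big\|_I\qquad\text{a.s.}
\]
\end{defn}

Goodness on $I=[s,t]$ depends only on the restriction of $\phi$ to $[s,T]$. By locality, it is preserved when drifts are pasted on $[s,T]$ along an $\cF_s$-measurable partition.

\begin{lem}\label{compose}
Let $J$ be divided into finitely many dyadic intervals, on each of which $\phi$ is good. Let $\e$ be the largest of their lengths, and put $a=\|\ell+|\Theta^{\phi,J}|\|_J$. Then
\[
\|\phi\|_J\le3Ka,\qquad\|D(\Theta^\phi,\phi)\|_J\le2\lambda\e^{1/2}a .
\]
If $J$ is itself dyadic, then $\phi$ is good on $J$.
\end{lem}

\begin{proof}
Let $\bar\Theta$ equal $\Theta^{\phi,I}$ on each interval $I$ of the division, and let $\bar a=\|\ell+|\bar\Theta|\|_J$, which is finite a.s. Squaring and summing over the intervals gives
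\begin{equation}\label{sum}
\|D(\bar\Theta,\phi)\|_J\le\lambda\e^{1/2}\bar a,\qquad\|\Theta^\phi-\bar\Theta\|_J\le\kappa\e^{1/2}\|\phi\|_J .
\end{equation}
Since $\lambda|J|^{1/2}\le1$, Lemma \ref{defect} yields $\|\phi\|_J\le2K\bar a$. By \eqref{freeze} and \eqref{sum},
\[
\|\bar\Theta-\Theta^{\phi,J}\|_J\le2\kappa|J|^{1/2}\|\phi\|_J\le\tfrac1{10}\lambda|J|^{1/2}\bar a\le\tfrac1{10}\bar a .
\]
Thus $\bar a\le\frac{10}9a$, and the first bound follows. So does the second, because $\|D(\Theta^\phi,\phi)\|_J\le(\lambda+2\kappa K)\e^{1/2}\bar a$. Finally, if $J$ is dyadic and the division is nontrivial, then $\e\le|J|/2$ and
\[
\|D(\Theta^{\phi,J},\phi)\|_J\le\Big(\frac1{\sqrt2}+\frac1{10}\Big)\frac{10}{9}\,\lambda|J|^{1/2}a\le\lambda|J|^{1/2}a.\qedhere
\]
\end{proof}

\subsection{A Conditional Weak Topology}

When $J=[t,T]$, the process $\Theta^{\phi,J}_r=(\hE_r\xi,Z_r[\xi])$ does not depend on $\phi$. In view of Lemma \ref{compose}, we define for $t\in\hD$
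\[
\Gamma_t=9K^2\,\hE_t\int_t^T\big(\ell_r+|\hE_r\xi|+|Z_r[\xi]|_\hX\big)^2dr,\qquad
\cB_t=\Big\{\phi\in\cP_t:\ \hE_t\int_t^T|\phi_r|^2dr\le\Gamma_t\Big\}.
\]
Since $\Gamma_t$ is integrable, $\cB_t$ is a bounded closed convex subset of $\hH$. Fix a dense sequence $\{\psi^j\}$ in $\hH$ that includes the constant processes with values in a countable dense subset of $H$. Set
\[
\Lambda^j_t(\phi)=\hE_t\int_t^T\ip{\phi_r,\psi^j_r}dr,\qquad
\rho_t(\phi,\phi')=\sum_j2^{-j}\,\hE\big[1\wedge|\Lambda_t^j(\phi-\phi')|\big].
\]
We always equip $\cB_t$ with $\rho_t$. If $\phi^n\in\cB_t$ and $\tau$ is an $\cF_t$-measurable positive integer, then $\phi^\tau:=\sum_n\1_{\{\tau=n\}}\phi^n$ belongs to $\cB_t$.

\begin{lem}\label{topology}
(i) $\cB_t$ is a complete separable metric space, and convergence in $\cB_t$ implies weak convergence in $\hH$.

(ii) For any sequence $\{\phi^n\}$ in $\cB_t$ there are $\cF_t$-measurable integers $\tau_k\ge k$ such that $\{\phi^{\tau_k}\}$ converges in $\cB_t$.

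(iii) If $\phi^n,\phi\in\cB_t$ and $\Lambda^j_t(\phi^n-\phi)\to0$ a.s.\ for all $j$, then $Y_t^{\phi^n}\to Y_t^\phi$ in $L^2(\cF_t;H)$.
\end{lem}

\begin{proof}
(i) On $\cB_t$ we have $|\Lambda^j_t|\le\Gamma_t^{1/2}(\hE_t\int_t^T|\psi^j_r|^2dr)^{1/2}$, an integrable bound. Suppose that $\Lambda^j_t(\phi^n)$ converges in probability, hence in $L^1$, for each $j$. Taking expectations shows that $\phi^n$ converges weakly in $\hH$ to some $\phi$, which lies in $\cB_t$. Testing against $\1_F\1_{[t,T]}\psi^j$, $F\in\cF_t$, identifies the limit of $\Lambda_t^j(\phi^n)$ as $\Lambda^j_t(\phi)$. This shows that $\rho_t$ is a complete metric whose convergence implies weak convergence. Separability holds because norm convergence implies convergence for $\rho_t$.

(ii) Regard $x^n=(\Lambda_t^j(\phi^n))_j$ as a random point of the compact metrizable space $[-\infty,\infty]^{\mathbb N}$. The cluster points of $\{x^n\}$ form a nonempty compact $\cF_t$-measurable random set. Let $x$ be a measurable selection; its coordinates are finite by the bound above. Let $\tau_k$ be the first $n\ge k$ such that $x^n$ is within distance $1/k$ of $x$. Then $\Lambda^j_t(\phi^{\tau_k})$ converges a.s.\ for each $j$, and the proof of (i) applies.

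(iii) We have $|Y_t^{\phi^n}|\le\hE_t|\xi|+\Gamma_t^{1/2}\in L^2$. Using the constant test processes, we see that almost surely $Y^{\phi^n}_t\to Y^\phi_t$ weakly in $H$. Bounded subsets of $\hK$ are relatively compact, so this convergence holds in norm. Now apply dominated convergence.
\end{proof}

\subsection{Minimal Families of Drifts}

\begin{defn}
A \emph{family} is a collection $\cA=(\cA_t)_{t\in\hD}$ with $\cA_t\subset\cP_t$ and $\cA_T=\{0\}$ such that:

(F1) if $\phi,\phi'\in\cA_t$ and $F\in\cF_t$, then $\1_F\phi+\1_{F^c}\phi'\in\cA_t$;

(F2) if $I=[s,t]$ is dyadic and $\phi\in\cA_t$, then some $\tilde\phi\in\cA_s$ equals $\phi$ on $[t,T]$ and is good on $I$.

\noindent It is \emph{bounded} if $\cA_t\subset\cB_t$ for all $t$, and \emph{closed} if, in addition, each $\cA_t$ is closed in $\cB_t$.
\end{defn}

By (F2), every $\cA_t$ is nonempty. The collection $\cP=(\cP_t)$ is a family: in (F2) take $\tilde\phi_r=f(r,\Theta^{\phi,I}_r)$ on $I$, for which $D(\Theta^{\tilde\phi,I},\tilde\phi)=0$. Inclusions, closures and intersections of families are understood for each $t$ separately.

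Given a family $\cA$ and $n\ge0$, let $G^n(\cA)_t$ be the set of $\phi\in\cA_t$ for which $[t,T]$ can be divided into finitely many dyadic intervals of generation at least $n$, on each of which $\phi$ is good. We set $G^n(\cA)_T=\{0\}$.

\begin{lem}\label{refine}
$G^n(\cA)$ is a bounded family.
\end{lem}

\begin{proof}
Boundedness is the first estimate in Lemma \ref{compose}. Dyadic intervals are nested or have disjoint interiors, so the admissible divisions of $[t,T]$ all refine a coarsest one. By the last part of Lemma \ref{compose}, every element of $G^n(\cA)_t$ is good on the intervals of this division. Hence (F1) holds.

For (F2), let $I=[s,t]$ be dyadic and $\phi\in G^n(\cA)_t$. Divide $I$ into dyadic intervals of generation at least $n$, and apply (F2) for $\cA$ to them successively, from right to left. The resulting $\tilde\phi$ lies in $G^n(\cA)_s$, and it is good on $I$ by Lemma \ref{compose}.
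\end{proof}

The next lemma is the central step.

\begin{lem}\label{limit}
If $\cA^1\supset\cA^2\supset\cdots$ are bounded families, then $\cA=\bigcap_n\overline{\cA^n}$ is a closed family.
\end{lem}

\begin{proof}
Property (F1) passes to closures and intersections. Note also that a closed subset of $\cB_s$ satisfying (F1) is stable under pasting along countable $\cF_s$-measurable partitions.

Let $I=[s,t]$ be dyadic and $\phi\in\cA_t$. Choose $\phi^n\in\cA^n_t$ with $\rho_t(\phi^n,\phi)\le2^{-n}$. Then $\Lambda_t^j(\phi^n-\phi)\to0$ a.s.\ for every $j$. Let $\tilde\phi^n\in\cA^n_s$ be an extension of $\phi^n$ as in (F2). By Lemma \ref{topology}(ii), there are $\cF_s$-measurable $\tau_k\ge k$ such that $\tilde\phi^{\tau_k}$ converges to some $\tilde\phi$ in $\cB_s$. For $k\ge n$ we have $\tilde\phi^{\tau_k}\in\overline{\cA^n_s}$. Hence $\tilde\phi\in\cA_s$.

On $[t,T]$ we have $\tilde\phi^{\tau_k}=\phi^{\tau_k}$. Since $\tau_k$ is $\cF_t$-measurable and tends to infinity, $\Lambda^j_t(\phi^{\tau_k}-\phi)\to0$ a.s.\ for every $j$. Comparing weak limits, we get $\tilde\phi=\phi$ on $[t,T]$. Moreover, Lemma \ref{topology}(iii) and Assumption \ref{abstract}(i) show that
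\[
\Theta^k:=\Theta^{\tilde\phi^{\tau_k},I}\longrightarrow\Theta:=\Theta^{\tilde\phi,I}\qquad\text{strongly in }L^2(I\times\Omega;H\times\hX).
\]
Fix $F\in\cF_s$. The functional $\psi\mapsto\hE[\1_F\int_ID(\Theta,\psi)^2dr]$ is convex and continuous on $\hH$, so it is weakly lower semicontinuous. Since $D$ is Lipschitz in $\theta$ and each $\tilde\phi^{\tau_k}$ is good on $I$,
\[
\hE\Big[\1_F\int_ID(\Theta,\tilde\phi)^2dr\Big]\le\liminf_{k}\hE\Big[\1_F\int_ID(\Theta^k,\tilde\phi^{\tau_k})^2dr\Big]
\le\lambda^2|I|\,\hE\Big[\1_F\int_I(\ell+|\Theta|)^2dr\Big].
\]
As $F$ is arbitrary, $\tilde\phi$ is good on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peano}]
Lemma \ref{limit}, applied to a constant sequence, shows that the closure of a bounded family is a closed family. In particular $\overline{G^0(\cP)}$ is one. Consider a nonempty chain of closed families. Since $\hD$ is countable and each $\cB_t$ is separable, the Lindel\"of property shows that its intersection equals that of a countable subchain, and hence that of a decreasing sequence. By Lemma \ref{limit} the intersection is a closed family. Zorn's lemma now gives a minimal closed family $\cA$.

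For every $n$, $\overline{G^n(\cA)}$ is a closed family contained in $\cA$, so it equals $\cA$. Therefore
\begin{equation}\label{dense}
G^n(\cA)_{T_0}\ \text{ is dense in }\ \cA_{T_0}\ \text{ for every }n .
\end{equation}
By Lemma \ref{topology}(i), $\cA_{T_0}$ is a nonempty complete metric space on which the norm of $\hH$ is lower semicontinuous. By Baire's theorem, the norm has a point of continuity $\phi\in\cA_{T_0}$. Use \eqref{dense} to choose $\phi^n\in G^n(\cA)_{T_0}$ with $\rho_{T_0}(\phi^n,\phi)\to0$. Then $\phi^n\to\phi$ weakly in $\hH$ and the norms converge, so $\phi^n\to\phi$ strongly. By Assumption \ref{abstract}(i), $\Theta^{\phi^n}\to\Theta^\phi$ in $L^2$. Lemmas \ref{defect} and \ref{compose} give
\[
\hE\int_{T_0}^TD(\Theta^\phi,\phi)^2dr=\lim_n\hE\int_{T_0}^TD(\Theta^{\phi^n},\phi^n)^2dr\le\lim_nC2^{-n}=0 .
\]
By Lemma \ref{defect}, $\phi_r=f(r,\Theta^\phi_r)$ a.e. Thus $(Y^\phi,Z^\phi)$ is a solution on $[T_0,T]$.
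\end{proof}

\section{Set-Valued BSDEs}

\subsection{Formulation}

Fix $p\in[2,\infty]$ and $\xi\in\scL^2(\sK)$.

\begin{assum}\label{driver}
The driver $f:[0,T]\times\Omega\times\sK\times\hX_p\to\sK$ satisfies:

(i) $f(\cdot,\cdot,A,z)$ is progressively measurable for each $(A,z)$;

(ii) $f(t,\omega,\cdot,\cdot)$ is continuous, with the metric $h$ on $\sK$ and the norm $|\cdot|_p$ on $\hX_p$;

(iii) $\|f(t,A,z)\|\le K(\ell_t+\|A\|+|z|_p)$ for some $K>0$ and some nonnegative $\ell\in\hL^2_\hF(\hR)$.
\end{assum}

\begin{defn}\label{solution}
A \emph{solution} of \eqref{intro} is a pair $(Y,Z)$, where $Y$ is an adapted $h$-continuous $\sK$-valued process with $\hE\sup_t\|Y_t\|^2<\infty$ and $Z\in\hL^2_\hF(\hX_p)$, such that, in $L^2(\hS)$,
\begin{equation}\label{support}
\sigma_{Y_t}=\sigma_\xi+\int_t^T\sigma_{f(r,Y_r,Z_r)}dr-\int_t^TZ_rdB_r,\qquad t\in[0,T],\ \ \hP\text{-a.s.}
\end{equation}
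\end{defn}

This definition agrees with the forms of the equation used in \cite[\S6]{AMW}.

\begin{prop}\label{forms}
Let $Y$ and $Z$ have the regularity required in Definition \ref{solution}. Then \eqref{support} holds if and only if there is a set-valued martingale $M$ with $M_T\in\scL^2(\sK)$, $M_0=Y_0$ and $Z^M=Z$ such that
\begin{equation}\label{mink}
Y_t+M_T=\xi+\int_t^Tf(r,Y_r,Z_r)dr+M_t,\qquad t\in[0,T].
\end{equation}
In this case $Y_t=\hE[\xi+\int_t^Tf(r,Y_r,Z_r)dr\,|\,\cF_t]$.
\end{prop}

\begin{proof}
Given \eqref{support}, let $M_T=\xi+\int_0^Tf(r,Y_r,Z_r)dr$ and $M_t=\hE[M_T|\cF_t]$. Then $\sigma_{M_T}=\sigma_{Y_0}+\int_0^TZ_rdB_r$, so $M_0=Y_0$ and $Z^M=Z$. For any $M$ with $Z^M=Z$ we have $\int_t^TZ_rdB_r=\sigma_{M_T}-\sigma_{M_t}$, so \eqref{support} and \eqref{mink} are equivalent by \eqref{commute}. The last formula follows by conditioning in \eqref{support}.
\end{proof}

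By the representation theorem of \cite[\S5.2]{AMW}, the martingale in \eqref{mink} can also be written as $M_t=\int_{0-}^t\cR^M\circ dB$.

\subsection{Existence and Uniqueness}

We can now prove the main result.

\begin{thm}\label{exist}
Suppose that $\beta<2$. That is, $d\le4$; or $d=5$ and $p<\infty$; or $d\ge6$ and $p<2(d-1)/(d-5)$. Under Assumption \ref{driver}, the set-valued BSDE \eqref{intro} has a solution for every $\xi\in\scL^2(\sK)$.
\end{thm}

\begin{proof}
Take $H=L^2(\hS)$, $\hK=\{\sigma_A:A\in\sK\}$ and $\hX=\hX_p$. By Lemma \ref{embed}, $\hK$ is a cone of the kind considered in \S4, and the driver $(\sigma_A,z)\mapsto\sigma_{f(t,A,z)}$ satisfies Assumption \ref{abstract}(ii). Assumption \ref{abstract}(i) follows from Lemma \ref{embed} and Theorem \ref{estimate}. Theorem \ref{peano} gives a solution of \eqref{support}. By Lemma \ref{embed} again, $Y$ is $h$-continuous and $\hE\sup_t\|Y_t\|^2<\infty$.
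\end{proof}

\begin{thm}\label{unique}
Suppose that $p=2$ or $d=1$. Let $f$ satisfy Assumption \ref{driver} and
\begin{equation}\label{lip}
h\big(f(t,A,z),f(t,A',z')\big)\le K\big(h(A,A')+|z-z'|_p\big).
\end{equation}
Then \eqref{intro} has exactly one solution. The solutions with terminal values $\xi$ and $\xi'$ satisfy
\[
\hE\sup_th^2(Y_t,Y'_t)+\|Z-Z'\|_{(p)}^2\le C\,\hE h^2(\xi,\xi'),
\]
where $C$ depends only on $K$ and $T$.
\end{thm}

\begin{proof}
Existence is given by Theorem \ref{exist}. If $d=1$, then $|z|_2\le|z|_p\le\sqrt2|z|_2$, so we may assume $p=2$. Take two solutions and $t$ with $T-t\le\min\{1,(40K^2)^{-1}\}$. Put
\begin{align*}
U&=h(\xi,\xi')+\int_t^Th\big(f(r,Y_r,Z_r),f(r,Y'_r,Z'_r)\big)dr,\\
N&=\hE\sup_{r\in[t,T]}h^2(Y_r,Y_r')+\hE\int_t^T|Z_r-Z_r'|_2^2dr .
\end{align*}
Conditioning in \eqref{support} gives $h(Y_r,Y'_r)\le\hE_rU$ for $r\ge t$. By \eqref{mrt}, the second term of $N$ is at most $\hE U^2$. Doob's inequality and \eqref{lip} then yield
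\[
N\le5\,\hE U^2\le10\,\hE h^2(\xi,\xi')+20K^2(T-t)N .
\]
Thus $N\le20\,\hE h^2(\xi,\xi')$. Repeating this on finitely many intervals proves the estimate, and hence uniqueness.
\end{proof}

\begin{rem}
For $d\ge2$, the existence theorem also holds with $\hX_p$ replaced by the Sobolev space $W^{1,2}(\hS;\hR^m)$. Indeed, $\sigma_A$ is $\|A\|$-Lipschitz, and Hausdorff convergence implies a.e.\ convergence of the gradients of support functions. So $X\mapsto\sigma_X$ is continuous from $\scL^2(\sK)$ into $L^2(\cF_T;W^{1,2})$, and \eqref{mrt} in this Hilbert space gives Assumption \ref{abstract}(i). The point of $A$ exposed by $u$ is $\sigma_A(u)u+\nabla_\hS\sigma_A(u)$ for a.e.\ $u$. The driver may therefore depend on the full $d\times m$ integrands of the boundary selectors in Remark \ref{normal}(i).
\end{rem}

\section{Sharpness of the Assumptions}

In this section $d\ge2$ and $n=d-1$. We first set up the tools used in both counterexamples.

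\medskip
\noindent{\bf Perturbations of the ball.} Let $\hV$ be the Banach space of $C^2$ functions on $\hR^n$ that vanish outside $[0,1]^n$, with the norm $|g|_\hV=\sup|\nabla^2g|$. We regard them as functions on $\hS$ through the chart $x\mapsto(x,1)/|(x,1)|$, extending by zero. On the cube, $\mu$ and Lebesgue measure are comparable. There is $c_*>0$ such that
\begin{equation}\label{ball}
|g|_\hV\le c_*\quad\Longrightarrow\quad1+g\ \text{ is the support function of a subset of }2\hU .
\end{equation}
Indeed, the Hessian of the $1$-homogeneous extension of $1+g$ at $u\in\hS$ vanishes in the radial direction. On $u^\perp$ it equals $(1+g)\mathrm{Id}+\nabla_\hS^2g$, which is positive when $|g|_\hV$ is small.

\medskip
\noindent{\bf Wavelets.} By \cite{Daub} and a tensor product, there is a nonzero compactly supported $\psi\in C^3(\hR^n)$ such that the functions $\psi(2^k\cdot-j)$, $k\in\mathbb Z$, $j\in\mathbb Z^n$, are pairwise orthogonal in $L^2(dx)$. For each $k\ge k_1$, with $k_1$ large, choose $N_k\asymp2^{kn}$ of these functions at scale $2^{-k}$ that are supported in disjoint cubes $Q_{k,i}\subset[0,1]^n$ of side $C2^{-k}$. Call them $\psi_{k,i}$, $i\le N_k$. Then
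\[
|\nabla^j\psi_{k,i}|\le C2^{jk}\quad(0\le j\le3),\qquad\|\psi_{k,i}\|_{L^q(dx)}=c_q2^{-kn/q}\quad(1\le q\le\infty).
\]

\noindent{\bf Stopped increments.} For $I=[a,b)$, let $\chi^I_t=1$ if $t\in I$ and $\max_{r\in[a,t]}|B^1_r-B^1_a|<|I|^{1/2}$, and let $\chi^I_t=0$ otherwise. Put $\e^I=|I|^{-1/2}\int_I\chi^I_tdB^1_t$. Then $|\e^I|\le1$, and $\chi^I$ and $\e^I$ depend only on the increments of $B^1$ in $I$. By scaling, $\hE\int_I\chi^I_tdt=c_0|I|$ for a universal $c_0>0$. We write $z^1$ for the first component of $z\in\hX_p$.

\subsection{Non-Existence}

For $\eta\in L^2(\cF_T;L^2(\hS))$ let $\cN(\eta)=\hE\int_0^T|Z_t[\eta]|_p\,dt\in[0,\infty]$, where $|\cdot|_\infty$ is the essential supremum. In the critical case of the next proof, we use a stopping argument over many scales modeled on Dudley's lower bounds for empirical processes \cite{Dudley}.

\begin{prop}\label{blow}
Suppose that $\beta>2$, or that $d=5$ and $p=\infty$. Then there is $\xi\in\scL^2(\sK)$ with $\|\xi\|\le2$ and $\cN(\sigma_\xi)=\infty$.
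\end{prop}

\begin{proof}
By \eqref{mrt} and Fatou's lemma, $\cN$ is a lower semicontinuous extended seminorm on the Banach space $L^\infty(\cF_T;\hV)$. If it were finite everywhere, Baire's theorem would make it bounded on bounded sets. We show that it is not. Then $\cN(\eta)=\infty$ for some $\eta$ of norm at most $c_*$, and \eqref{ball} allows us to take $\sigma_\xi=1+\eta$.

\emph{The case $\beta>2$.} Divide $[0,T)$ into $N_k$ equal intervals $I_i$, and let $\eta_k=4^{-k}\sum_i\e^{I_i}\psi_{k,i}$. Then $|\eta_k|_\hV\le C$. On $I_i$ we have $Z^1_t[\eta_k]=4^{-k}|I_i|^{-1/2}\chi^{I_i}_t\psi_{k,i}$. Therefore
\begin{equation}\label{single}
\cN(\eta_k)\ge c\,4^{-k}N_k^{1/2}2^{-kn/p}\ge c\,2^{k(\beta-2)}\longrightarrow\infty .
\end{equation}

\emph{The case $n=4$, $p=\infty$.} Choose a Borel map $t\mapsto x_t$ that carries $dt/T$ on $[0,T]$ to Lebesgue measure on $[0,1]^4$. By orthogonality, the variables $W_{k,i}=\int_0^T\psi_{k,i}(x_t)dB^1_t$ are independent centered Gaussians, and $\hE|W_{k,i}|=c\,4^{-k}$. Let $x_{k,i}$ be the center of $Q_{k,i}$. Fix an integer $\nu\ge1$ and $b\in(0,1]$. Starting from $g_{k_1-1}=0$, define for $k_1\le k<k_1+\nu$
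\[
\vartheta_{k,i}=\1_{\{|\nabla^2g_{k-1}(x_{k,i})|\le1\}},\qquad g_k=g_{k-1}+b\,4^{-k}\sum_i\vartheta_{k,i}\,\mathrm{sign}(W_{k,i})\,\psi_{k,i}.
\]
Let $\eta$ be the last of these functions. The constants below do not depend on $\nu$ or $b$.

Summing a geometric series gives $|\nabla^3g_k|\le C2^k$. Hence $|\nabla^2g_k|\le C$ on $Q_{k,i}$ whenever $\vartheta_{k,i}=1$. At any point $x$, either $\nabla^2\eta(x)=0$, or $\nabla^2\eta(x)=\nabla^2g_k(x)$, where $k$ is the last index for which $x$ lies in such a cube. Thus $|\eta|_\hV\le C$.

For fixed $x$, the sequence $k\mapsto\nabla^2g_k(x)$ is a martingale with increments bounded by $Cb$. Chebyshev's inequality gives $\hP(\vartheta_{k,i}=0)\le Cb^2\nu$, which is at most $1/2$ if $b=c\,\nu^{-1/2}$ with $c$ small. Write $\eta=\sum_{k,i}w_{k,i}\psi_{k,i}$. This sum is finite, so $Z_t[\eta]$ is continuous on $\hS$ and can be evaluated at $x_t$. Since $\vartheta_{k,i}$ is independent of $W_{k,i}$, the It\^o isometry gives
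\[
\cN(\eta)\ge\hE\int_0^TZ^1_t[\eta](x_t)dt=\sum_{k,i}\hE[w_{k,i}W_{k,i}]\ge c\,b\sum_kN_k16^{-k}\ge c\,\nu^{1/2}.
\]
Letting $\nu\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{nonexist}
Suppose that $\beta>2$, or that $d=5$ and $p=\infty$. For the bounded terminal value of Proposition \ref{blow} and the Lipschitz driver $f(t,A,z)=|z|_p\,\hU$, the set-valued BSDE \eqref{intro} has no solution. This remains true if the requirement $Z\in\hL^2_\hF(\hX_p)$ is weakened to $Z\in\hL^2_\hF(\hX_2)$ and $\int_0^T|Z_t|_pdt<\infty$ a.s.
\end{thm}

\begin{proof}
Suppose there is a solution in the weaker sense, and let $V=\int_0^T|Z_t|_pdt$, viewed as a constant function on $\hS$. At $t=0$, \eqref{support} reads $\sigma_\xi+V=\sigma_{Y_0}+\int_0^TZ_tdB_t$. Thus $V$ is square-integrable and $Z[\sigma_\xi]=Z-Z[V]$. The process $Z[V]$ is constant on $\hS$ and square-integrable. Hence $\cN(\sigma_\xi)\le\hE V+\cN(V)<\infty$, a contradiction.
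\end{proof}

\begin{rem}
The remaining case is $\beta=2$ with $d\ge6$. There the functions $\eta_k$ tend to zero uniformly, while $\cN(\eta_k)\ge c$ by \eqref{single}. So Assumption \ref{abstract}(i) fails and our existence proof does not apply. We do not know whether solutions always exist in this case.
\end{rem}

\subsection{Non-Uniqueness}

For $p>2$, a small perturbation of a set can have a much larger integrand if it is built from many past increments of $B$. We repeat this amplification on intervals that accumulate at $T$.

\begin{thm}\label{nonunique}
Let $d\ge2$, $2<p\le\infty$ and $T>0$. There is a driver $f=f(t,\omega,z)$ satisfying Assumption \ref{driver}, with
\[
\|f(t,z)\|\le2,\qquad h\big(f(t,z),f(t,z')\big)\le|z-z'|_p,
\]
for which \eqref{intro} with $\xi=\{0\}$ has two distinct solutions.
\end{thm}

\begin{proof}
Let $J_k=[T-T/k,\,T-T/(k+1))$, so that $|J_k|\asymp k^{-2}$. For $k\ge k_1$, divide $J_k$ into $N_k$ equal intervals $I_{k,i}$, and write $\chi^{k,i}$ and $\e_{k,i}$ for $\chi^{I_{k,i}}$ and $\e^{I_{k,i}}$. Set
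\[
\Psi_k=\sum_i\e_{k,i}\psi_{k,i},\qquad\alpha_k=2^{-k(n+3)},\qquad
\Pi_{k,i}(z)=c_1\,2^{kn(1-1/p)}\int z^1(x)\psi_{k,i}(x)dx .
\]
The function $\Psi_k$ is known at the end of $J_k$, and $|\Psi_k|_\infty\le C$, $|\Psi_k|_\hV\le C4^k$. By H\"older's inequality, we can fix $c_1>0$ so that $|\Pi_{k,i}(z)|\,|\Psi_j|_\infty\le|z|_p$ for all $j,k,i$ and $z$.

Let $k_0\ge k_1$ be large. Define the driver by
\[
\sigma_{f(t,z)}=1+\min\big\{\alpha_k,\ \Pi_{k+1,i}(z)^+\big\}\Psi_k,\qquad t\in I_{k+1,i},\ k\ge k_0,
\]
and $f(t,z)=\hU$ for all other $t$. This is a support function by \eqref{ball}, since $\alpha_k|\Psi_k|_\hV\to0$. The driver is progressively measurable and satisfies the stated bounds. Since $f(t,0)=\hU$, one solution is $Y_t=(T-t)\hU$, $Z=0$.

For the second solution, let $\phi_t=1+\alpha_k\chi^{k+1,i}_t\Psi_k$ for $t\in I_{k+1,i}$, $k\ge k_0$, and $\phi_t=1$ otherwise. Define $\sigma_{Y_t}=\hE_t\int_t^T\phi_rdr$ and $Z=Z[\int_0^T\phi_rdr]$. With $L_{k+1}=\sum_i\int\chi_t^{k+1,i}dt\le T$, we have
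\[
\int_0^T\phi_rdr=T+\sum_{k\ge k_0}\alpha_kL_{k+1}\Psi_k,\qquad Z=\sum_{k\ge k_0}\sum_i\alpha_kZ[L_{k+1}\e_{k,i}]\,\psi_{k,i}.
\]
The last series converges in $\hL^2_\hF(\hX_\infty)$, because $\sum_k\alpha_kN_k<\infty$. The variable $L_{k+1}$ is independent of the path of $B$ up to the end of $J_k$, and its mean is $c_0|J_{k+1}|$. Consequently,
\[
Z^1_t[L_{k+1}\e_{k,i}]=c_0|J_{k+1}|\,|I_{k,i}|^{-1/2}\chi_t^{k,i},\qquad t\in I_{k,i}.
\]
By orthogonality of the wavelets, $\Pi_{k,i}(Z_t)=b_k\chi^{k,i}_t$ a.e.\ on $I_{k,i}\times\Omega$ for $k\ge k_0$, where
\[
b_k=c\,\alpha_k|J_{k+1}|\,(N_k/|J_k|)^{1/2}\,2^{-kn/p}\ge c\,\alpha_k\,2^{k\beta}/k
\]
and the constants do not depend on $k_0$. Since $\beta>0$, we may take $k_0$ so large that $b_{k+1}\ge\alpha_k$ for all $k\ge k_0$. On $I_{k+1,i}$ we then have
\[
\min\{\alpha_k,\Pi_{k+1,i}(Z_t)^+\}=\alpha_k\chi_t^{k+1,i},
\]
that is, $\sigma_{f(t,Z_t)}=\phi_t$. So $(Y,Z)$ is a solution, and $Z\ne0$. The two solutions also have different first components, since $Y$ determines $Z$ through \eqref{support}.
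\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} \c{C}.~Ararat and J.~Ma, Path-regularity and martingale properties of set-valued stochastic integrals, arXiv:2308.13110.

\bibitem{AMW} \c{C}.~Ararat, J.~Ma and W.~Wu, Set-valued backward stochastic differential equations, \emph{Ann. Appl. Probab.} 33 (2023), 3418--3448. Section numbers refer to arXiv:2007.15073.

\bibitem{BR} N.~Bouchemella and P.~Raynaud de Fitte, Weak solutions of backward stochastic differential equations with continuous generator, arXiv:1104.1192.

\bibitem{Bron} E.~M.~Bronshtein, $\varepsilon$-entropy of convex sets and functions, \emph{Siberian Math. J.} 17 (1976), 393--398.

\bibitem{Daub} I.~Daubechies, Orthonormal bases of compactly supported wavelets, \emph{Comm. Pure Appl. Math.} 41 (1988), 909--996.

\bibitem{DLS} C.~De Lellis and L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

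\bibitem{Dudley} R.~M.~Dudley, Empirical and Poisson processes on classes of sets or functions too large for central limit theorems, \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 355--368.

\bibitem{DGVW} L.~D\"umbgen, S.~van de Geer, M.~Veraar and J.~Wellner, Nemirovski's inequalities revisited, \emph{Amer. Math. Monthly} 117 (2010), 138--160.

\bibitem{EHR} E.~H.~Essaky, M.~Hassani and C.~E.~Rhazlane, Set-valued stochastic integrals in UMD spaces and applications, arXiv:2412.07001.

\bibitem{FR} Z.~Feinstein and B.~Rudloff, Multi-portfolio time consistency for set-valued convex and coherent risk measures, \emph{Finance Stoch.} 19 (2015), 67--107.

\bibitem{Ham} S.~Hamad\`ene, Multidimensional backward stochastic differential equations with uniformly continuous coefficients, \emph{Bernoulli} 9 (2003), 517--534.

\bibitem{HLP} S.~Hamad\`ene, J.-P.~Lepeltier and S.~Peng, BSDEs with continuous coefficients and stochastic differential games, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364, Longman, 1997, 115--128.

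\bibitem{HSW} S.~Hamad\`ene, H.~Shi and Z.~Wu, Multidimensional infinite-horizon Markovian backward stochastic differential equations with continuous coefficients and nonzero-sum differential games, arXiv:2610.37141.

\bibitem{IZ} M.~\.I\c{s}eri and J.~Zhang, Set-valued Hamilton--Jacobi--Bellman equations, arXiv:2311.05727.

\bibitem{KS} Yu.~Kabanov and C.~Stricker, A teachers' note on no-arbitrage criteria, \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001, 149--152.

\bibitem{LSM} J.-P.~Lepeltier and J.~San Mart\'in, Backward stochastic differential equations with continuous coefficient, \emph{Statist. Probab. Lett.} 32 (1997), 425--430.

\bibitem{LS} M.~Li and Y.~Shi, Multidimensional BSDEs with uniformly continuous coefficients: the general result, arXiv:1508.06671.

\bibitem{MP} J.-F.~Mertens and T.~Parthasarathy, Equilibria for discounted stochastic games, in \emph{Stochastic Games and Applications}, Kluwer, 2003, 131--172.

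\bibitem{PP} E.~Pardoux and S.~Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{gianin} E.~Rosazza Gianin, Risk measures via $g$-expectations, \emph{Insurance Math. Econom.} 39 (2006), 19--34.

\bibitem{Vitale} R.~A.~Vitale, $L_p$ metrics for compact, convex sets, \emph{J. Approx. Theory} 45 (1985), 280--287.

\bibitem{ZY} J.~Zhang and K.~Yano, Remarks on martingale representation theorem for set-valued martingales, arXiv:2012.06988.

\bibitem{ZGH} Y.-J.~Zhang, Z.~Gou and N.-J.~Huang, Set-valued It\^o's formula with an application to the general set-valued backward stochastic differential equation, arXiv:2102.03712.

\end{thebibliography}
\end{document}
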